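\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\dt}{\Delta t}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Sharp Stability and Order Barriers for Splitting Methods\\ with Limited Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Splitting methods of Douglas type are exact at steady states. With three or more
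implicit terms, however, they are stable only in narrow wedges, and they lose
accuracy when boundary values depend on time. We show that both defects are
governed by the number $k$ of vectors passed from one step to the next, whatever
the number of stages and whether the stages are rational or exponential.
With $s$ implicit terms, the supremum of the stability angles of all steady-state
exact methods is $\pi/(2\lceil (s-1)/k\rceil)$, at every classical order.
If $k\le s-2$, no stable method has order greater than one in the maximum norm,
uniformly in the mesh-width, for the $s$-dimensional heat equation without
boundary corrections. With $k=s-1$ and one solve per term there is an $A$-stable
method whose order for this problem is two, up to a logarithmic factor.
\end{abstract}

\section{Introduction}

Spatial discretization of a reaction-diffusion or convection-diffusion equation
typically leads to a large system of ordinary differential equations
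\begin{equation}\label{eq:ODE}
u'(t)=F(t,u(t)),\qquad F=F_0+F_1+\cdots+F_s,\qquad u(0)=u_0 .
\end{equation}
Here $s\ge2$, the term $F_0$ is suitable for explicit treatment, and each of the
stiff terms $F_1,\dots,F_s$ can be handled implicitly on its own. Boundary values
are contained in the $F_j$ as sources. We write $t_n=n\dt$ and $u_n\approx u(t_n)$.

The Douglas method \cite{Do62} and its modifications by Arrar\'as, in\,'t\,Hout,
Hundsdorfer \& Portero \cite{AHHP} leave the steady states of (\ref{eq:ODE})
unchanged, in contrast to Lie and Strang splitting. For $s\ge3$ they have two
weaknesses.

The first concerns stability. Hundsdorfer \cite{Hu98} proved that the Douglas
method is stable for all eigenvalues within an angle $\alpha$ of the negative axis
if and only if $\alpha\le\pi/(2(s-1))$. Restrictions of the same kind appear for
approximate factorization and for $W$-methods, see e.g.\ \cite{GHPW,HS01,Hu99}.
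When the explicit term may fill the forward Euler stability disc, the methods of
\cite{AHHP} need $\alpha=0$.

The second concerns accuracy. For $F_j(t,u)=A_ju+g_j(t)$ and $A=\sum_jA_j$, the
convergence theorem of \cite{AHHP} requires bounds on products such as
$\dt\,A^{-1}A_1A_2$ applied to certain grid functions. For time-dependent boundary
values, Gonz\'alez-Pinto \& Hern\'andez-Abreu \cite{GH21} observed order at most
one in the maximum norm with the Douglas method and related schemes. Boundary
corrections can repair such a loss, but they depend on the problem, and methods
that do without them are advocated in \cite{AHHP}.

It is natural to ask whether a better design would remove these weaknesses.
We answer this for a class that contains the one-step methods just mentioned,
multistep methods \cite{HH18}, general linear methods \cite{SRS}, and schemes
built from exponentials.

\subsection{Splitting methods with $k$ stored vectors}

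A method will be described by its action on the scalar problem
\begin{equation}\label{eq:Test}
F_0=g_0(t),\qquad F_j=\lambda_ju+g_j(t)\quad(1\le j\le s).
\end{equation}
It is convenient to reverse the usual sign, and to put
$$
a_j=-\dt\,\lambda_j,\qquad \sigma=a_1+\cdots+a_s,\qquad
\cW_\alpha=\{0\}\cup\{\zeta\in\C:\ |\arg\zeta|\le\alpha\}\quad(0\le\alpha\le\tfrac\pi2).
$$
Let $\cE$ be the algebra of functions $f(\zeta)$, analytic on $\Real\zeta\ge0$, that
are finite sums of terms $r(\zeta)\e^{-\gamma\zeta}$ with $r$ real rational and
$\gamma\ge0$. Let $\cS$ be the algebra of finite sums of products
$f_1(a_1)\cdots f_s(a_s)$ with $f_j\in\cE$.

A \emph{splitting method with $k$ stored vectors} is a method that reduces on
(\ref{eq:Test}) to
\begin{equation}\label{eq:Gen}
\begin{aligned}
y_{n+1}&=M\,y_n+\dt\sum_{j=0}^s\sum_i B_{ij}\,g_j(t_n+c_i\dt),\\
u_n&=U\,y_n+\dt\sum_{j=0}^s\sum_i B'_{ij}\,g_j(t_n+c_i\dt).
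\end{aligned}
\end{equation}
Here $y_n\in\C^k$ with $k\ge1$, the $c_i$ are finitely many real numbers, and all
entries of $M,U,B_{ij},B'_{ij}$ are fixed functions in $\cS$. For commuting matrices
$A_j$ the same formulas are to hold with $a_j=-\dt A_j$.

This allows any fixed number of stages made from linear combinations, evaluations
of the $F_j$, implicit relations in a single $F_j$, and products with $A_j$,
$(I-\theta\dt A_j)^{-1}$, $\exp(\theta\dt A_j)$ or the associated
$\varphi$-functions, where $\theta>0$. One-step methods have $k=1$, and $k$-step
methods store $k$ vectors. Quantities that can be recomputed from $y_n$ are not
counted. A method without explicit term is included by adding $g_0$ to $F_1$.

We call the method \emph{steady-state exact} if there is a nonempty open set of
points $a\in(0,\infty)^s$ at which, for constant $g_j$ and $y_0=0$, the $u_n$
converge to the steady state $\dt\sum_jg_j/\sigma$. This holds whenever steady
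states correspond to fixed points of the method and $M(a)$ has spectral radius
less than one at some positive $a$.

Our main results are the following.
\begin{itemize}
\item[(A)] A steady-state exact method can be stable for all $a_j\in\cW_\alpha$ only if
\begin{equation}\label{eq:Angle}
\alpha\le\frac{\pi}{2\nu},\qquad \nu=\Big\lceil\frac{s-1}{k}\Big\rceil .
\end{equation}
Every smaller angle is achieved by methods of any classical order, with the
explicit term ranging over any prescribed bounded part of the closed left half-plane.
\item[(B)] If $k\le s-2$, no stable method has uniform order greater than one,
either on scalar problems with $\lambda_j<0$ or, in the maximum norm, on the heat
equation with dimension splitting.
\end{itemize}
Thus in three dimensions no one-step method in the class can overcome either
weakness. Both disappear for $k=s-1$. This will be shown for the method
\begin{equation}\label{eq:Par}
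\left\{
\begin{aligned}
w_j&=2u_n-v_{j,n}+\tfrac k2\dt\,F_j(t_{n+1/2},w_j) &&(j=1,\dots,k),\\
v_{j,n+1}&=v_{j,n}+2(w_j-u_n) &&(j=1,\dots,k),\\
u_{n+1}&=\tfrac1k\textstyle\sum_{j=1}^k v_{j,n+1}+\tfrac12\dt\,F_s(t_{n+1},u_{n+1}),
\end{aligned}\right.
\end{equation}
started with $v_{j,0}=u_0-\frac12\dt F(0,u_0)+\frac k2\dt F_j(0,u_0)$, in which a
source $F_0$ is added to $F_1$. The stored vectors are the $v_{j,n}$. The idea of
this scheme is not new: it is the Peaceman--Rachford method in the reduced product
space of Campoy \cite{Ca22} and Condat et al.\ \cite{CKCH}, used as a time integrator.

Counting stored vectors is an idea from optimization. Ryu \cite{Ry20} for $s=3$,
and Malitsky \& Tam \cite{MT23} in general, showed that $s-1$ vectors are needed to
find zeros of sums of $s$ maximal monotone operators with one resolvent of each per
iteration. Those bounds rely on set-valued operators and do not apply to
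(\ref{eq:Test}), for which the Douglas method is steady-state exact with $k=1$.
Our proof of (\ref{eq:Angle}) starts from the mechanism behind \cite{Hu98}, the
high-order contact of the stability function with the value one at infinity.

\subsection{Outline}

Section~\ref{Sect:Stab} proves (A), with the barrier stated for unequal angles.
Section~\ref{Sect:Err} treats discretization errors for scalar problems, first for
$k\le s-2$ and then for method (\ref{eq:Par}). These results are carried over to
the heat equation in Section~\ref{Sect:Heat}. Throughout, $f\lesssim g$ means
$f\le Cg$ with a constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Linear stability}\label{Sect:Stab}

\subsection{Behaviour at infinity}

A nonzero $f\in\cE$ satisfies $f(\zeta)\sim C\zeta^{-d}\e^{-\gamma\zeta}$ along every
ray with $|\arg\zeta|<\pi/2$, where $C\ne0$ is real, $\gamma\ge0$ and $d$ is an integer.
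We call $(\gamma,d)$ the \emph{type} of $f$. Of two types, the lexicographically
smaller one dominates. If $f$ is bounded on $[1,\infty)$, it has a finite limit at
infinity.

A \emph{$j$-slice} of $N\in\cS$ is a function $a_j\mapsto N(a)$ with the other
variables fixed in $[1,\infty)$. The notation $1\ll\rho_s\ll\cdots\ll\rho_1$ means
that $\rho_s$ is sufficiently large, that $\rho_{s-1}$ is sufficiently large in terms
of $\rho_s$, and so on.

\begin{Lem}\label{Lem:Sep}
Let $0\ne N\in\cS$, and let $V_j$ be the span of its $j$-slices.

{\rm(i)} If each slice is bounded on $[1,\infty)$, then $N$ is a finite sum of products
of functions in $\cE$ that are bounded there. In particular, $N$ extends
continuously to $[1,\infty]^s$.

{\rm(ii)} $N$ has a unique leading term $C\prod_ja_j^{-d_j}\e^{-\gamma_ja_j}$, with real
$C\ne0$, in the following sense. For fixed $\arg a_j\in(-\frac\pi2,\frac\pi2)$, the
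quotient of $N$ and this term is as close to one as we please for all
$|a_j|\in[\rho_j,2\rho_j]$, provided $1\ll\rho_s\ll\cdots\ll\rho_1$. Each
$(\gamma_j,d_j)$ is the type of an element of $V_j$, and $(\gamma_1,d_1)$ is the
dominant type in $V_1$.
\end{Lem}

\begin{Proof}
The function $N$ lies in a tensor product of finite-dimensional subspaces of $\cE$.
By analyticity, evaluations at points of $[1,\infty)$ span the duals of these
subspaces. Hence $V_j$ contains every contraction of $N$ in the other variables,
and so $N\in V_1\otimes\cdots\otimes V_s$. This gives (i).

By elimination, choose in each $V_j$ a basis of functions with distinct types, and
expand $N$ in the product basis. Every basis function of $V_1$ occurs, by the
definition of $V_1$. Among the products that occur, select those with the dominant
first factor, among these the ones with the dominant second factor, and so on.
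Any other product first differs from the selected one at some index $j$. Its
quotient by the selected product tends to zero as $\rho_j\to\infty$ with
$\rho_{j+1},\dots,\rho_s$ fixed and large, and does not depend on
$a_1,\dots,a_{j-1}$. This gives the leading term. It is unique because two
different terms of this form are not asymptotically equal.
\end{Proof}

We also use a standard consequence of the Gauss--Lucas theorem. Let $e_l$ denote
the $l$-th elementary symmetric function, with $e_0=1$.

\begin{Lem}\label{Lem:GL}
Let $\Gamma$ be the open right half-plane, or $\cW_\alpha\setminus\{0\}$ with
$\alpha<\pi/2$. If $x_1,\dots,x_n\in\Gamma$, then $e_l(x)\neq0$ and
$e_l(x)/e_{l-1}(x)\in\Gamma$ for $1\le l\le n$.
\end{Lem}

\begin{Proof}
The zeros $y_1,\dots,y_l$ of the $(n-l)$-th derivative of $\prod_i(\zeta-x_i)$ lie
in $\Gamma$. The numbers $e_l(x)$ and $e_{l-1}(x)$ are positive multiples of
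$\prod_iy_i$ and $\prod_iy_i\cdot\sum_i1/y_i$, respectively, and $\Gamma$ is closed
under sums and inversion.
\end{Proof}

\subsection{The angle barrier}

\begin{Thm}\label{Thm:Barrier}
Consider a steady-state exact splitting method with $k$ stored vectors. Suppose
$M(a)$ has spectral radius at most one whenever $a_j\in\cW_{\alpha_j}$ for
$j=1,\dots,s$. Then, after deleting any one index, the remaining $s-1$ indices can
be divided into at most $k$ groups such that $\sum\alpha_j\le\pi/2$ in each group.
In particular, if all $\alpha_j$ equal $\alpha$, then (\ref{eq:Angle}) holds.
\end{Thm}

\begin{Proof}
Renumber so that the deleted index is $1$. Let $E_l\in\cS$ be the $l$-th elementary
symmetric function of the eigenvalues of $I-M$, and let $k'\le k$ be the largest $l$
with $E_l\not\equiv0$. Then
$$
\det\big((1+w)I-M\big)=w^{k-k'}\big(E_{k'}+E_{k'-1}w+\cdots+w^{k'}\big).
$$

Take $g_1=1/\dt$, the other sources zero, and $y_0=0$. Put $B=\sum_iB_{i1}$ and
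$B'=\sum_iB'_{i1}$. On an open set of positive $a$ we have $u_n\to1/\sigma$, and
therefore
$$
U\big((1+w)I-M\big)^{-1}B+B'=w\sum_{n\ge0}\frac{u_n}{(1+w)^{n+1}}
\longrightarrow\frac1\sigma\qquad(w\downarrow0).
$$
The left side is a polynomial in $w$ with coefficients in $\cS$, divided by the
above determinant. Let $N\in\cS$ be the coefficient of $w^{k-k'}$ in this
polynomial. Where $E_{k'}\ne0$, the limit must equal $N/E_{k'}$. By analyticity,
$$
E_{k'}=\sigma N\qquad\text{identically.}
$$
Since $E_{k'}$ is bounded for positive $a$, every $j$-slice of $N$ is $\Oh(1/a_j)$.
The leading term of $\sigma$ is $a_1$. By Lemma~\ref{Lem:Sep}, the leading term of
$E_{k'}$ therefore satisfies
\begin{equation}\label{eq:Decay}
\gamma_j>0\quad\text{or}\quad d_j\ge1\qquad\text{for each }j\ge2 .
\end{equation}

At a point of the wedges with $E_{k'}\neq0$, the matrix $I-M$ has exactly $k'$
nonzero eigenvalues, and these have positive real part. Lemma~\ref{Lem:GL} gives
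\begin{equation}\label{eq:Pos}
E_l\ne0,\qquad\Real(E_l/E_{l-1})>0\qquad(1\le l\le k').
\end{equation}
Write the quotient of the leading terms of $E_l$ and $E_{l-1}$ as
$C_l\prod_ja_j^{-d_{lj}}\e^{-\gamma_{lj}a_j}$. Real $a$ show that $C_l>0$.
With $\vartheta_j=\arg a_j$, the argument of this quotient is
$$
-\sum_j\big(d_{lj}\vartheta_j+\gamma_{lj}|a_j|\sin\vartheta_j\big).
$$
Suppose $\alpha_j>0$ and $\gamma_{lj}\ne0$. Taking $0<\vartheta_j<\alpha_j$ and the
other angles zero, we can make this argument equal to $\pi$ modulo $2\pi$ with
$|a_j|$ arbitrarily large, contrary to (\ref{eq:Pos}). So $\gamma_{lj}=0$ whenever
$\alpha_j>0$. Now (\ref{eq:Pos}) implies $\cos(\sum_jd_{lj}\vartheta_j)\ge0$ on the
connected set $|\vartheta_j|\le\alpha_j$, $|\vartheta_j|<\pi/2$, and hence
$$
\sum_j|d_{lj}|\,\alpha_j\le\frac\pi2\qquad(1\le l\le k').
$$
If $j\ge2$ and $\alpha_j>0$, then $\gamma_j=\sum_l\gamma_{lj}=0$, so
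(\ref{eq:Decay}) gives $\sum_ld_{lj}\ge1$. Assign $j$ to a group $l$ for which the
integer $d_{lj}$ is at least one. Indices with $\alpha_j=0$ can be put in any group.
\end{Proof}

For example, if $m<s$ of the $a_j$ range over $\cW_\alpha$ and the others are real,
we obtain $\alpha\le\pi/(2\lceil m/k\rceil)$. For $k=1$, this bound and
(\ref{eq:Angle}) are the two conditions found for the Douglas method in
\cite{Hu98}. On these sets that method is thus optimal among all steady-state
exact one-step methods.

\subsection{Sharpness at every order}

We now admit an explicit term $F_0=\lambda_0u$ in the test equation, and put
$a_0=-\dt\lambda_0$. The methods below use evaluations of the $F_j$, and products
and solves with $I-\theta'\dt A_j$ for constants $\theta'>0$. The $A_j$ are given
approximations to the Jacobians of the $F_j$, with $A_j=\lambda_j$ for the test
equation.

\begin{Thm}\label{Thm:Sharp}
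Let $1\le k\le s-1$, $\alpha<\pi/(2\nu)$, $p\ge1$ and $L_0>0$. There is a
steady-state exact splitting method with $k$ stored vectors that has classical
order at least $p$ for nonlinear problems (\ref{eq:ODE}), for any fixed matrices
$A_j$, and satisfies
$$
\sup\big\{\|M^n\|:\ n\ge0,\ \ a_1,\dots,a_s\in\cW_\alpha,\ \ \Real a_0\ge0,\ |a_0|\le L_0\big\}<\infty .
$$
\end{Thm}

Each stored vector will serve a group of at most $\nu$ terms, and the remaining
term $F_s$ will couple the groups. The resulting scheme is then blended with a
Runge--Kutta method on the non-stiff components.

We may assume $\alpha>0$. Divide $\{1,\dots,s-1\}$ into $k$ nonempty groups $G$ of
size at most $\nu$. We work with $x_j=\theta a_j$, where $\theta>0$ is fixed later,
and write
$$
\sigma_G=\sum_{j\in G}x_j,\qquad Q_G=\prod_{j\in G}(1+|x_j|),\qquad r_j=\frac1{1+x_j}.
$$
We use repeatedly that, for numbers in a fixed sector of opening less than $\pi$,
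the modulus of the sum is comparable to the sum of the moduli. Given functions
$P_G$, put
\begin{equation}\label{eq:DT}
Y_G=\frac{\sigma_G+wP_G}{1+wP_G},\qquad D=x_s+\sum_GY_G,\qquad
T=|x_s|+\sum_G\frac{|\sigma_G|+|wP_G|}{1+|wP_G|}.
\end{equation}

\begin{Lem}\label{Lem:P}
There are real polynomials $W_G$ in the variables $r_j$, $j\in G$, equal to one at
$x=0$, such that with $P_G=1/W_G$ we have, uniformly for $x\in\cW_\alpha^s$ and
$w\in i\R$,
\begin{equation}\label{eq:P}
|P_G|\asymp Q_G,\qquad |1+wP_G|\asymp1+|wP_G|,\qquad |D|\gtrsim T .
\end{equation}
\end{Lem}

\begin{Proof}
We first prove (\ref{eq:P}) for non-rational functions. Fix $0<\delta_0\le1$ with
$(\nu+\delta_0)\alpha<\pi/2$. For parameters $0<\delta\le\delta_0$ and $K\ge1$ let
$$
P_G=\Lambda_G\Pi_G,\qquad
\Lambda_G=\Big(\frac{1+\sigma_G}{1+\sigma_G/K}\Big)^{\delta},\qquad
\Pi_G=1+\sigma_G+\sum_{l\ge2}K^{1-l}e_l ,
$$
where $e_l$ is evaluated at $(x_j)_{j\in G}$. We have $1\le|\Lambda_G|\le K^\delta$
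and $|\arg\Lambda_G|\le\delta\alpha$, and all monomials in $\Pi_G$ lie in
$\cW_{\nu\alpha}$. This gives the first two relations in (\ref{eq:P}), the second
with constants independent of $\delta$ and $K$. For the third we may take
$w=i\eta$, $\eta\ge0$, by conjugation. Note that
\begin{equation}\label{eq:Y1}
Y_G-1=\frac{\sigma_G-1}{1+wP_G},\qquad T\lesssim1+|x_s|+\sum_G|Y_G-1| .
\end{equation}

\emph{Small $\eta$.} The constants in this step do not depend on $\delta$ and $K$.
Let $\Gamma$ be a closed sector of opening less than $\pi$ whose interior contains
the directions from $-\frac\pi2-(\nu-1+\delta_0)\alpha$ to $\alpha$. Call a group
\emph{large} if $|\sigma_G|\ge\rho$, for a large constant $\rho$. By
Lemma~\ref{Lem:GL}, applied to the nonzero $x_j$, we have
$e_l/e_1\in\cW_{(l-1)\alpha}$. Hence a large group has
$|\arg(\Pi_G/\sigma_G)|\le(\nu-1)\alpha+\Oh(1/\rho)$. Since
$$
\frac1{Y_G-1}=\frac{\sigma_G}{\sigma_G-1}
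\Big(\frac1{\sigma_G}+i\eta\,\Lambda_G\frac{\Pi_G}{\sigma_G}\Big),
$$
we can fix $\rho$ so that $Y_G-1\in\Gamma$ for all large groups. For the other
groups $P_G=1+\Oh(|\sigma_G|)$, so that for $\eta\le1$
$$
Y_G=\sigma_G+i\eta+\Oh\big(\eta(|\sigma_G|+\eta)\big).
$$
Suppose no group is large. The main terms $x_s$, $\sigma_G$, $i\eta$ of $D$ have
arguments in $[-\alpha,\frac\pi2]$, and for small $\eta$ we get
$|D|\gtrsim|x_s|+\sum_G|\sigma_G|+\eta\gtrsim T$.
Suppose instead that some group is large. Up to $\Oh(\eta)$, $D$ is then a sum of
elements of $\Gamma$: the number $x_s$, the numbers $1$ and $Y_G-1$ for large
groups, and $\sigma_G$ for the others. For small $\eta$ this gives
$|D|\gtrsim1+|x_s|+\sum_G|Y_G-1|\gtrsim T$.
So there is an $\eta_0\in(0,1]$, independent of $\delta$ and $K$, such that
$|D|\gtrsim T$ for $\eta\le\eta_0$.

\emph{The range $\eta\ge\eta_0$.} Take $\delta=\min(\delta_0,\eta_0/4)$. For a given
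group put $r=1/(1+\sigma_G)$ and $\omega=wP_Gr$. Direct calculation gives
$$
Y_G-1=\frac{1-2r}{r+\omega},\qquad
\Real Y_G=\frac{|r|^2\Real\sigma_G+\Real\omega+|\omega|^2}{|r+\omega|^2}.
$$
If $e_l\neq0$, the reciprocal of $e_lr$ is $1/e_l+e_1/e_l\in\cW_{\nu\alpha}$. Thus
$\Real(\Pi_Gr)\ge1$ and $|\omega|\ge\eta_0|\Lambda_G|\ge\eta_0$. Also $|1-2r|\le1$
and $|r+\omega|\gtrsim|\omega|$, so $|Y_G-1|\lesssim1/|\omega|$ is bounded.

If $|\sigma_G|\ge\sqrt K$, then $|\Lambda_G|\ge(\sqrt K/2)^\delta$, and for large $K$
we get $\Real Y_G\ge\frac12$. If $|\sigma_G|<\sqrt K$, then
$\Pi_Gr=1+\Oh(K^{-1/2})$. For large $K$ this gives
$|\Real\omega|\le2\delta|\omega|\le\frac12|\omega|^2$, and so
$\Real Y_G\ge\frac12|\omega|^2/(1+|\omega|)^2\ge\eta_0^2/8$. Fix such a $K$. Then
$\Real D\gtrsim1+|x_s|\gtrsim T$ by (\ref{eq:Y1}).

\emph{Approximation.} As $x_j$ ranges over $\cW_\alpha\cup\{\infty\}$, the variable
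$r_j$ ranges over an intersection of two closed discs. On the product of these
sets, $P_G\prod_{j\in G}r_j$ is continuous and nonzero, and it is analytic in the
interior. Indeed, $\Pi_G\prod r_j$ is a polynomial in the $r_j$ that is bounded away
from zero, and $\Lambda_G\to K^\delta$ when some $r_j\to0$. By dilation towards an
interior point and Runge's theorem, the reciprocal of $P_G\prod r_j$ is a uniform
limit of polynomials. These can be taken real and equal to one at $x=0$. Let $W_G$
be such a polynomial times $\prod r_j$.

This changes $P_G$ by a relative amount of at most $\epsilon$, which is as small as
we please. By (\ref{eq:Y1}), the change in $Y_G$ is bounded by a constant times
$\epsilon(1+|\sigma_G|)|wP_G|/(1+|wP_G|)^2\le\epsilon T$. For small $\epsilon$,
(\ref{eq:P}) is therefore preserved.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{Thm:Sharp}]
Increase $p$ so that $p\equiv3\pmod4$. Let $\Psi$ denote one step of the explicit
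Euler method for $F$, extrapolated to order $p$ with step numbers $1,\dots,p$.
Its stability function $R(z)$ is the Taylor polynomial of $\e^z$ of degree $p$. From
$\log|R(z)|=\Real z-\Real z^{p+1}/(p+1)!+\Oh(|z|^{p+2})$ we obtain
\begin{equation}\label{eq:RK}
1-|R(z)|\gtrsim|z|^{p+1}\qquad\text{for small $z$ with }\Real z\le0 .
\end{equation}

\emph{The method.} Let $0<\eps<1$, $\theta=k/\eps$ and $X_j=-\theta\dt A_j$. For an
integer $m\ge1$ put
$$
\chi=1-\big(1-(r_1\cdots r_s)^m\big)^{p+2}.
$$
In $W_G$ and $\chi$ we substitute $(I+X_j)^{-1}$ for $r_j$, in any fixed order. Let
$F_G=\sum_{j\in G}F_j$, and single out one group $G_1$. The stored vectors are the
$v_G$, and one step from time $t_n$ reads
\begin{equation}\label{eq:New}
\left\{
\begin{aligned}
u_n&=(kI+X_s)^{-1}\textstyle\sum_Gv_G,\\
d_G&=u_n+\theta\dt F_G(t_n,u_n)-v_G\qquad(G\ne G_1),\\
d_{G_1}&=\theta\dt F(t_n,u_n)-\textstyle\sum_{G\ne G_1}d_G,\\
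\hat v_G&=v_G+\eps W_Gd_G,\qquad \hat u=(kI+X_s)^{-1}\textstyle\sum_G\hat v_G,\\
v_G^{\rm new}&=\hat v_G+\tfrac1k(kI+X_s)\,\chi\,\big(\Psi(u_n)-\hat u\big).
\end{aligned}\right.
\end{equation}
One can start with $v_G=\frac1k(kI+X_s)u_0$.

Every steady state $u_*$ of an autonomous problem gives a fixed point: take
$v_G=u_*+\theta\dt F_G(u_*)$ for $G\neq G_1$, and determine $v_{G_1}$ from the first line.
For a fixed smooth problem we have $X_j=\Oh(\dt)$, $W_G=I+\Oh(\dt)$ and
$\chi=I+\Oh(\dt^{p+2})$. As long as the $v_G$ are bounded, a step multiplies their
differences by $1-\eps$ up to $\Oh(\dt)$, and
$$
u_{n+1}=\Psi(u_n)+(I-\chi)(\hat u-\Psi(u_n))=\Psi(u_n)+\Oh(\dt^{p+2}).
$$
By induction the $v_G$ remain bounded, and the method converges with order $p$.
It remains to choose $\eps$ and $m$ so that it is stable.

\emph{The map $v\mapsto\hat v$.} For the homogeneous test equation this map is
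$M_0=I-\eps L$, where
$$
(Lv)_G=W_G\big(v_G+(\sigma_G-1)u\big),\qquad u=\frac{\sum_Gv_G}{k+x_s},
$$
with $x_0$ added to the explicitly written $\sigma_{G_1}$. We add $x_0$ in the same
way to the numerator of $Y_{G_1}$. Put $|x|=\sum_{j\ge1}|x_j|$,
$Q=\prod_{j\ge1}(1+|x_j|)$ and $q=\min(1,|x|)/Q$. Since $T\gtrsim\min(1,|x|)$, the
estimate $|D|\gtrsim T$ persists on the connected set
$$
\Omega=\big\{(x_0,x):\ 0\ne x\in\cW_\alpha^s,\ \ |x_0|\le c\min(1,|x|)\big\},
$$
if $0<c\le\frac12\cos\alpha$ is small enough. On $\Omega$ the matrix $L$ is bounded.

For imaginary $w$, the equation $(wI+L)v=f$ gives
$$
Du=\sum_Gh_Gf_G,\qquad v_G=h_Gf_G+(1-Y_G)u,\qquad h_G=\frac{P_G}{1+wP_G}.
$$
As $|1-Y_G|\lesssim1+T$, it follows that $\|v\|\lesssim(1+1/T)\max_G|h_G|\,\|f\|$.
Moreover $|wh_G|\lesssim\min(1,T)$ and $|h_G|\lesssim Q$. Hence
\begin{equation}\label{eq:ResL}
\|(wI+L)^{-1}\|\lesssim\frac1{|w|+q}\qquad\text{on }\Omega .
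\end{equation}

At the origin $L=I-\frac1k\one\one^T$, where $\one=(1,\dots,1)^T$. Nearby, $L$ has
$k-1$ eigenvalues close to one, and one eigenvalue equal to $\frac1k\sum_{j\ge0}x_j$
up to second-order terms. So at some point of $\Omega$ all eigenvalues have positive
real part. By (\ref{eq:ResL}) none can cross the imaginary axis, and so this holds
throughout $\Omega$. The maximum principle for $(w+q)(wI+L)^{-1}$ now extends
(\ref{eq:ResL}) to $\Real w\ge0$. Neumann series extend it further to a sector
$\Real w\ge-c'|w|$ and to $|w|\ge C'$, with constants $c',C'>0$.

If $|1+\eps w|\ge1$, then $\Real w\ge-\frac12\eps|w|^2$. We fix $\eps\le2c'/C'$ and
conclude that
\begin{equation}\label{eq:ResM}
\|(\zeta I-M_0)^{-1}\|\lesssim\frac1{|\zeta-1|+q}\qquad\text{on $\Omega$, for }|\zeta|\ge1 .
\end{equation}

\emph{The full method.} Let $z=-\sum_{j\ge0}a_j$ and $\rho=|x_0|+|x|$. Use an
orthonormal basis whose first vector is $\one/\sqrt k$. In this basis $M$ is obtained
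from $M_0$ by replacing its first row by $1-\chi$ times that row plus
$\chi\,(R(z),0,\dots,0)$. Since $|\chi|\le2^{p+2}|r_1\cdots r_s|^m$, we have for
small $\rho$, uniformly in $m$,
$$
M=\begin{pmatrix}1+z+\Oh(\rho^2)&\Oh(\rho)\\ \Oh(\rho)&(1-\eps)I+\Oh(\rho)\end{pmatrix}.
$$
We distinguish three regions.

First, on $\Omega$ we have $-\Real z\gtrsim\rho$. For small $\rho$ and $y=(y_1,y')$
this gives
$$
\|My\|_2^2\le(1-c_1\rho)|y_1|^2+C_1\rho\,|y_1|\,\|y'\|_2+(1-\eps)\|y'\|_2^2
$$
with constants $c_1,C_1>0$. So $\|M\|_2<1$ on $\Omega\cap\{|x|\le\rho_1\}$, where
$\rho_1>0$ does not depend on $m$. This also shows that the method is steady-state exact.

Second, on $\Omega\cap\{|x|\ge\rho_1\}$ we have $\|M-M_0\|\lesssim|r_1\cdots r_s|^mQ^p$.
Here $|r_1\cdots r_s|$ is bounded away from one and is $\Oh(1/Q)$. Thus
$\|M-M_0\|/q\to0$ uniformly as $m\to\infty$, and we fix $m$ so that (\ref{eq:ResM})
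holds for $M$ on this set. By the Kreiss matrix theorem \cite{RM67}, a family of
$k\times k$ matrices with $\|(\zeta I-M)^{-1}\|\lesssim1/(|\zeta|-1)$ for $|\zeta|>1$
is uniformly power bounded.

Third, let $\Real x_0\ge0$ and $\rho\le\rho_2$, with $\rho_2$ small in terms of $m$.
The first row of $M$ is $(R(z),0,\dots,0)+\Oh(\rho^{p+2})$. The simple eigenvalue near
one has an eigenvector $(1,\Oh(\rho))$, and so it equals $R(z)+\Oh(\rho^{p+2})$. The
numbers $x_0,\dots,x_s$ lie in a sector of opening $\frac\pi2+\alpha$, so
$|z|\gtrsim\rho$. By (\ref{eq:RK}) this eigenvalue has modulus at most one. The rest
of the spectrum stays near $1-\eps$, and the powers of $M$ are uniformly bounded.

These regions cover all $x\in\cW_\alpha^s$ together with all $x_0$ in a small
half-disc $\Real x_0\ge0$, $|x_0|\le\rho_3$. To reach $|a_0|\le L_0$, let one step
consist of sufficiently many equal substeps (\ref{eq:New}). This does not change $k$.
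\end{Proof}

\section{Analysis of discretization errors}\label{Sect:Err}

As in \cite{AHHP}, smoothness is measured by the exact solution and the functions
$\varphi_j(t)=F_j(t,u(t))$. We ask whether, on a family of uniformly smooth
problems, a method can satisfy
\begin{equation}\label{eq:Better}
\|u(t_n)-u_n\|\le\eps(\dt)\,\dt\,\e^{\omega t_n}\quad(n\ge0),
\qquad \eps(\dt)\to0\ \text{ as }\dt\to0,
\end{equation}
with the same $\omega\ge0$ and the same function $\eps$ for the whole family. Any
uniform error bound $C\e^{\omega t_n}\dt^p$ with $p>1$ is of this form. Steady-state
exactness is not assumed here. We only assume that the method is \emph{stable on
the real axis}, meaning that $M(a)$ has spectral radius at most one for
$a\in(0,\infty)^s$.

\subsection{Transforms of the global errors}

Fix a smooth function $\psi\ge0$, not identically zero, with support in $[1,2]$.
Let the $A_j$ be commuting, symmetric and negative definite. Consider the problems
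with $F_j=A_ju+g_j(t)$ and $F_0=g_0(t)$ for which
\begin{equation}\label{eq:Family}
u(t)=\psi(t-\vartheta)\,q,\qquad\varphi_j(t)=\psi(t-\vartheta)\,q_j\quad(1\le j\le s),
\qquad0\le\vartheta\le1,
\end{equation}
with given vectors $q,q_j$. Thus $g_j=\varphi_j-A_ju$ for $j\ge1$, and
$g_0=u'-\sum_{j\ge1}\varphi_j$. All data vanish for $t\le1$, so we start with $y_0=0$.

Let $\beta=\omega+1$ and $\mu=\beta\dt$. For a sequence $v_n$ depending on $\vartheta$ put
$$
\mathcal Lv=\int_0^{\dt}\sum_{n\ge0}\e^{-\beta(t_n-\vartheta)}v_n\,d\vartheta .
$$
For small $\dt$, the samples $\psi(t_n+c_i\dt-\vartheta)$ have the transform
$\e^{c_i\mu}\hat\psi$, where $\hat\psi=\int\e^{-\beta t}\psi(t)\,dt>0$. For $\psi'$
there is an extra factor $\beta$. The transform of $y_{n+1}$ is $\e^\mu\mathcal Ly$,
and the sums converge by stability. Define
$$
H_j(\mu,a)=\sum_i\e^{c_i\mu}\big(U(\e^\mu I-M)^{-1}B_{ij}+B'_{ij}\big)\qquad(0\le j\le s),
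$$
\begin{equation}\label{eq:K}
K_0=\sum_{j=1}^sa_jH_j+\mu H_0-1,\qquad K_j=H_j-H_0\quad(1\le j\le s).
\end{equation}
By (\ref{eq:Gen}), the transform of $u_n$ is $\hat\psi$ times
$\sum_{j\ge1}H_j(\dt\,q_j+a_jq)+H_0(\mu q-\dt\sum_{j\ge1}q_j)$. Hence
\begin{equation}\label{eq:Lap}
\mathcal L\big(u_n-u(t_n)\big)=\hat\psi\,\Big(K_0\,q+\dt\sum_{j=1}^sK_j\,q_j\Big).
\end{equation}
Under (\ref{eq:Better}) the left side is $o(\dt)$, uniformly over the family.

\subsection{The order barrier for $k\le s-2$}

The next lemma shows that with too few stored vectors the $K_j$ cannot all be small.
Its proof starts with all $a_j$ infinite and makes them finite one at a time. If the
$K_j$ were small, each of the first $s-1$ steps would lower the multiplicity of the
eigenvalue one of $M$.

\begin{Lem}\label{Lem:Box}
Suppose $k\le s-2$ and the method is stable on the real axis. Then there are
$c,\delta>0$ and arbitrarily small $\mu>0$ for which one of the functions
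$\pm K_0(\mu,\cdot),\dots,\pm K_s(\mu,\cdot)$ is at least $c$ on a box
$\prod_i[\rho_i,(1+\delta)\rho_i]$. The numbers $\rho_i\ge1$ may depend on $\mu$.
\end{Lem}

\begin{Proof}
Let $\Phi=\det(\e^\mu I-M)$. For $\mu>0$ and positive $a$ we have
$(\e^\mu-1)^k\le\Phi\le(\e^\mu+1)^k$. For each $\mu$, the functions $\Phi$, $\Phi H_j$
and $\Phi K_j$ belong to $\cS$.

Suppose that, for arbitrarily small $\mu$, some $K_j(\mu,\cdot)$ is unbounded on
$[1,\infty)^s$. By Lemma~\ref{Lem:Sep}(i), $\Phi K_j$ then has an unbounded slice,
say in $a_1$. Its leading term has $\gamma_1=0$ and $d_1<0$, and
Lemma~\ref{Lem:Sep}(ii) gives the assertion with $c=\delta=1$.

We may therefore assume that all $K_j(\mu,\cdot)$ are bounded on $[1,\infty)^s$ for
each $\mu$ in an interval $(0,\mu_0)$. The identity
$(\sigma+\mu)H_0=1+K_0-\sum_{j\ge1}a_jK_j$ shows that $H_0$ is bounded, and then so
are all $H_j$. Put $N_j=\Phi\,a_jH_j$ for $j\ge1$. The $i$-slices of $N_j$ are
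clearly bounded for $i\ne j$. The $j$-slices are bounded as well, because
$$
a_jH_j=1+K_0-\mu H_0-\sum_{i\ge1,\ i\ne j}a_iH_i .
$$

Each of $\Phi$, $\Phi H_j$, $N_j$ is a finite sum $\sum_\gamma\e^{\gamma\mu}n_\gamma(a)$
with $n_\gamma\in\cS$. The exponentials are linearly independent, so each $n_\gamma$
is a linear combination of the values of this sum at finitely many
$\mu\in(0,\mu_0)$. Thus Lemma~\ref{Lem:Sep}(i) applies to $n_\gamma$. It follows that
$\Phi$, $\Phi H_j$, $N_j$ and $\Phi K_j$ extend continuously to $a\in[1,\infty]^s$,
as entire functions of $\mu$. On each face
$$
\mathcal F_J=\{a:\ 1<a_j<\infty\text{ for }j\in J,\ \ a_j=\infty\text{ for }j\notin J\},
\qquad J\subset\{1,\dots,s\},
$$
their Taylor coefficients at $\mu=0$ are analytic in the finite variables.

Let $\ord_J$ denote the lowest power of $\mu$ whose coefficient does not vanish
identically on $\mathcal F_J$, with $\ord_J0=\infty$. By continuity,
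$\ord_{J'}\le\ord_J$ if $J\subset J'$. On $\mathcal F_\emptyset$ the function $\Phi$ is
a monic polynomial of degree $k$ in $\e^\mu$, so $\ord_\emptyset\Phi\le k$.
We claim that
\begin{equation}\label{eq:Claim}
\ord_J(\Phi K_j)\le\ord_J\Phi\qquad\text{for some $j$ and some $J$ with }|J|\le s-1 .
\end{equation}

Suppose this is false, and let $|J|\le s-1$. At all points of the dense subset of
$\mathcal F_J$ where the lowest coefficient of $\Phi$ is nonzero, every $K_j$ tends to
zero as $\mu\downarrow0$. For an index $i\in\{1,\dots,s\}\setminus J$ we have
$\Phi H_i=N_i/a_i=0$ on $\mathcal F_J$. By (\ref{eq:K}), all $H_j$ therefore tend to
zero at these points. Consequently $N_j/\Phi=a_jH_j\to0$ for $j\in J$, whereas
$\sum_{j=1}^sN_j/\Phi\to1$. In other words,
$$
\ord_JN_j>\ord_J\Phi\quad\text{for all }j\in J,\qquad
\ord_JN_j\le\ord_J\Phi\quad\text{for some }j\notin J .
$$
Take such an index $j\notin J$ and put $J'=J\cup\{j\}$. If $|J'|\le s-1$, then
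$$
\ord_{J'}\Phi<\ord_{J'}N_j\le\ord_JN_j\le\ord_J\Phi .
$$
Starting from the empty set, this step can be made $s-1$ times. Hence
$k\ge\ord_\emptyset\Phi\ge s-1$, a contradiction. This proves (\ref{eq:Claim}).

With $J$ and $j$ as in (\ref{eq:Claim}), choose a point of $\mathcal F_J$ where the
lowest coefficients of $\Phi$ and $\Phi K_j$ are both nonzero. On a fixed small box in
$\mathcal F_J$ around this point, one of $\pm K_j$ is at least some $2c>0$ for all
small $\mu$. For each such $\mu$, by continuity, it remains at least $c$ when the
variables outside $J$ are finite and large enough.
\end{Proof}

For scalar problems we can take one of $q,q_1,\dots,q_s$ equal to one and the others
zero. Then (\ref{eq:Better}) and (\ref{eq:Lap}) would give
$\sup_a|K_j(\mu,a)|\to0$ for every $j$, contrary to the lemma. We have proved the
following.

\begin{Thm}\label{Thm:Scalar}
Let $k\le s-2$. No splitting method with $k$ stored vectors that is stable on the
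real axis satisfies (\ref{eq:Better}) on the scalar problems (\ref{eq:Family}) with
$\lambda_j<0$ and $|q|,|q_j|\le1$.
\end{Thm}

For these problems $|A^{-1}A_j|\le1$. So if $s\ge3$, no one-step method converges
with order two under that condition and smoothness alone. Some further hypothesis,
such as the bounds on products in \cite{AHHP}, is unavoidable.

\subsection{Discretization errors for method (\ref{eq:Par})}\label{Sect:Par}

Let $k=s-1$ and consider (\ref{eq:Test}), with $g_0$ included in $F_1$. Put
$x_j=\frac k2a_j$ and $R=\operatorname{diag}\big((1-x_j)/(1+x_j)\big)_{j\le k}$. Then
$$
U=\frac{\one^T}{k(1+\frac12a_s)},\qquad M=R\,(2\,\one U-I).
$$
The second factor of $M$ is normal, and its eigenvalues belong to
$\{-1,(1-\frac12a_s)/(1+\frac12a_s)\}$. Hence $\|M\|_2\le1$ if all $\Real a_j\ge0$,
and $\|M\|_2<1$ for positive $a$. A steady state $u_*$ gives the fixed point
$v_j=u_*+\frac k2\dt F_j(u_*)$, so the method is steady-state exact.

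To estimate the errors, insert $u(t_n)$ for $u_n$, $u(t_{n+1/2})$ for $w_j$, and
$$
\tilde v_{j,n}=u(t_n)-\tfrac12\dt\,u'(t_n)+\tfrac k2\dt\,\varphi_j(t_n)
$$
for $v_{j,n}$. The last line of (\ref{eq:Par}) and the starting formula then hold
exactly. Taylor expansion at $t=t_{n+1/2}$ gives
$$
\begin{aligned}
2u(t_n)-\tilde v_{j,n}&=u(t)-\tfrac k2\dt\,\varphi_j(t)+\rho_{j,n}+\Oh(\dt^3),\\
\tilde v_{j,n+1}&=u(t)+\tfrac k2\dt\,\varphi_j(t)+\rho_{j,n}+\Oh(\dt^3),
\end{aligned}
$$
with the same term $\rho_{j,n}=\dt^2\big(\frac k4\varphi_j'(t)-\frac18u''(t)\big)$ in
both lines. The numerical values satisfy these relations without the last two terms,
with $w_j$ and $F_j(t,w_j)$ in place of $u(t)$ and $\varphi_j(t)$. For
$\epsilon_n=\tilde v_n-v_n$, subtraction gives $\epsilon_0=0$ and
\begin{equation}\label{eq:Rec}
\epsilon_{n+1}=M\epsilon_n+(I-R)\rho_n+R\,\Oh(\dt^3)+\Oh(\dt^3),\qquad
u(t_n)-u_n=U\epsilon_n .
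\end{equation}

The local errors are only $\Oh(\dt^2)$, and we exploit cancellation in the manner of
\cite{Hu92}. If $\sigma\neq0$, the system $(I-M)y=d$ has the unique solution given by
$$
Uy=\frac1{k\sigma}\sum_{j=1}^k(1+x_j)d_j,\qquad y_j=(1-x_j)\,Uy+\tfrac12(1+x_j)d_j .
$$
Let $0\ne a\in\cW_\alpha^s$ with $\alpha<\pi/2$, so that $|a_j|\le|\sigma|/\cos\alpha$.
If $|\sigma|\ge1$, these formulas show that $U(I-M)^{-1}$ is bounded. If $|\sigma|\le1$,
they show that $(I-M)^{-1}(I-R)$ is bounded, because $(1+x_j)(1-R_{jj})=2x_j$. In both
cases the rows
$$
G_n=UM^n(I-M)^{-1}(I-R)
$$
are bounded, uniformly in $n$ and $a$. Since $UM^n(I-R)=G_n-G_{n+1}$, the contribution
of the $\rho_i$ to $u(t_n)-u_n$ is
\begin{equation}\label{eq:Parts}
G_0\,\rho_{n-1}-G_n\,\rho_0-\sum_{i=1}^{n-1}G_{n-i}(\rho_i-\rho_{i-1}).
\end{equation}
Here $\rho_i=\Oh(\dt^2)$ and $\rho_i-\rho_{i-1}=\Oh(\dt^3)$. For $a=0$ we have $R=I$
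and this contribution is absent. This establishes the following result.

\begin{Thm}\label{Thm:Par}
Method (\ref{eq:Par}) stores $s-1$ vectors, is steady-state exact, and has
$\|M\|_2\le1$ whenever all $\Real a_j\ge0$. For scalar problems with
$a_j\in\cW_\alpha$, $\alpha<\pi/2$, it satisfies
$$
|u(t_n)-u_n|\le C(1+t_n)\,\dt^2,
$$
where $C$ depends only on $s$, $\alpha$ and bounds for the $\varphi_j'$ and $\varphi_j''$.
\end{Thm}

\section{Results for the heat equation with dimension splitting}\label{Sect:Heat}

Consider $u_t=\Delta u+f$ for $\xi\in(0,1)^s$, with Dirichlet boundary values and
standard second-order differences on a uniform grid of mesh-width $h\le\frac12$. The
term $F_j$ consists of the difference operator $A_j$ in direction $j$ and the boundary
values belonging to it, and $F_0=f$. Boundary values enter the method in no other way.

\subsection{Order reduction in the maximum norm}

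We use the exact solutions
\begin{equation}\label{eq:Heat}
u(\xi,t)=\psi(t-\vartheta)\,q(\xi),\qquad0\le\vartheta\le1,\qquad
q=1\ \text{ or }\ q=\tfrac12\xi_j(1-\xi_j)\quad(1\le j\le s),
\end{equation}
with $f$ and the boundary values taken from $u$. The differences are exact for these
solutions, so all errors come from the time integration.

\begin{Thm}\label{Thm:Heat}
Let $k\le s-2$. No splitting method with $k$ stored vectors that is stable on the real
axis satisfies (\ref{eq:Better}) in the maximum norm, uniformly in $h$, for the
solutions (\ref{eq:Heat}).
\end{Thm}

\begin{Proof}
Assume (\ref{eq:Better}). We apply (\ref{eq:Lap}) with $q_j=\partial^2q/\partial\xi_j^2$,
and write $\one$ for the constant grid function. The choice $q=1$ gives
$\|K_0\one\|_\infty=o(\dt)$. For $q=\frac12\xi_j(1-\xi_j)$ we have $q=-A_j^{-1}\one$,
$q_j=-\one$, and $q_i=0$ for $i\ne j$. Since $\|A_j^{-1}\|_\infty\le\frac18$ and $A_j$
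commutes with $K_0$, we also have $\|K_0q\|_\infty=o(\dt)$. Therefore
\begin{equation}\label{eq:Small}
\sup_h\|K_j\one\|_\infty\to0\qquad(\dt\to0,\ \ 0\le j\le s).
\end{equation}

Take a small $\mu=\beta\dt$, a function $K_j$ and a box as in Lemma~\ref{Lem:Box}.
Because $\rho_i/\dt\ge1/\dt$ is large, there are integers $m_i\ge n_i\ge2$ with
$n_i\gtrsim m_i$ such that
$$
\rho_i<\dt\,\pi^2l^2<(1+\delta)\rho_i\qquad\text{whenever }|l-m_i|<n_i .
$$
The constant in $n_i\gtrsim m_i$ depends only on $\delta$. Put
$\theta_{i,l}=\max(0,1-|l-m_i|/n_i)$ and
$$
\Theta(\xi)=\prod_{i=1}^s\sum_l\theta_{i,l}\sin(l\pi\xi_i).
$$
The $i$-th factor is $\sin(m_i\pi\xi_i)$ times a Fej\'er kernel, which is nonnegative
with integral one over $(0,1)$. Thus $\int|\Theta|\le1$.

The products of sines are eigenvectors of the symmetric matrices $-A_i$, with
eigenvalues tending to $\pi^2l_i^2$ as $h\to0$. Summing over the grid, we find
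$$
\lim_{h\to0}h^s\sum_\xi\Theta(\xi)\,(K_j\one)(\xi)
=\sum_{l_1,\dots,l_s\text{ odd}}K_j\big(\mu,\dt\pi^2l_1^2,\dots,\dt\pi^2l_s^2\big)
\prod_{i=1}^s\frac{2\theta_{i,l_i}}{\pi l_i}.
$$
The left side is at most $\sup_h\|K_j\one\|_\infty$ in modulus. On the right, the values
of $K_j$ with nonzero weight have the same sign and modulus at least $c$. The weights
have sum $\gtrsim\prod_in_i/m_i\gtrsim1$, independently of $\dt$. This contradicts
(\ref{eq:Small}).
\end{Proof}

\subsection{Convergence in the maximum norm with $s-1$ vectors}

\begin{Thm}\label{Thm:HeatPar}
If the solution of the heat equation is smooth on $[0,1]^s\times[0,T]$, then method
(\ref{eq:Par}) satisfies
$$
\|u(t_n)-u_n\|_\infty\le C\,|\log h|^s\,(\dt^2+h^2)\qquad(t_n\le T),
$$
with $C$ independent of $\dt$ and $h$. For the solutions (\ref{eq:Heat}) the term $h^2$
is absent.
\end{Thm}

\begin{Proof}
The one-dimensional discrete Laplacian satisfies
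$\|(\zeta I+A_j)^{-1}\|_\infty\lesssim1/|\zeta|$ on the rays $|\arg\zeta|=\pi/4$,
uniformly in $h$; see e.g.\ \cite{FaPa02}. By Neumann series the same bound holds on the
circles $|\zeta|=1$ and $|\zeta|=8/h^2$. The boundary of
$\{\zeta\in\cW_{\pi/4}:1\le|\zeta|\le8/h^2\}$ encloses the spectrum of $-A_j$.
Cauchy's formula in each variable therefore gives
$$
\|\phi(-\dt A_1,\dots,-\dt A_s)\|_\infty\lesssim|\log h|^s\,\sup|\phi|
$$
for functions $\phi$ that are analytic and bounded on $(\cW_{\pi/4}\setminus\{0\})^s$.
By Section~\ref{Sect:Par} this applies, uniformly in $n$, to the entries of $G_n$,
$UM^n$ and $UM^nR$.

The restriction of $u$ to the grid solves the semi-discrete system with $f$ changed by
$\Oh(h^2)$. For that system the $\varphi_j'$ and $\varphi_j''$ are bounded in the maximum
norm, uniformly in $h$. The change of $f$ adds a term $(I+R)\,\Oh(\dt\,h^2)$ to the
recursion (\ref{eq:Rec}), and it gives $\epsilon_0=\Oh(\dt\,h^2)$. Solving the recursion
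and using (\ref{eq:Parts}) yields the estimate.
\end{Proof}

\section{Concluding remarks}

The number of stored vectors determines the best possible stability angle of a
steady-state exact splitting method. Additional stages cannot improve this angle, and
high classical order does not reduce it. For the scalar test problems, both
$A$-stability and uniform order greater than one become possible exactly at $k=s-1$.
With three implicit terms, a second stored vector is thus what is needed to go beyond
the Douglas method and its modifications.

The angle $\pi/(2\nu)$ itself is attained by the Douglas method for $k=1$ and by method
(\ref{eq:Par}) for $k=s-1$. We have not decided whether the supremum is attained for
intermediate $k$, and we claim no converse of Theorem~\ref{Thm:Barrier} for unequal
angles. The order barrier concerns bounds that are uniform in the stiffness or in $h$;
it does not exclude higher order under a restriction linking $\dt$ and $h$. The
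logarithmic factor in Theorem~\ref{Thm:HeatPar} may not be optimal.

Theorem~\ref{Thm:Sharp} is an existence result for the scalar test equation, and hence
for commuting normal matrices. Its methods use many solves per step. Finding inexpensive
methods for $1<k<s-1$, and comparing them numerically with those of \cite{AHHP}, remains
to be done.

\begin{thebibliography}{99}\small

\bibitem{AHHP} A.~Arrar\'as, K.J.~in\,'t\,Hout, W.~Hundsdorfer, L.~Portero,
\emph{Modified Douglas splitting methods for reaction-diffusion equations}.
BIT 57 (2017); arXiv:1512.01445.

\bibitem{Ca22} R.~Campoy, \emph{A product space reformulation with reduced dimension for
splitting algorithms}. Comput.\ Optim.\ Appl.\ 83 (2022); arXiv:2107.12355.

\bibitem{CKCH} L.~Condat, D.~Kitahara, A.~Contreras, A.~Hirabayashi, \emph{Proximal
splitting algorithms for convex optimization: a tour of recent advances, with new twists}.
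SIAM Rev.\ 65 (2023).

\bibitem{Do62} J.~Douglas Jr, \emph{Alternating direction methods for three space
variables}. Numer.\ Math.\ 4 (1962).

\bibitem{FaPa02} I.~Farag\'o, C.~Palencia, \emph{Sharpening the estimate of the stability
constant in the maximum-norm of the Crank--Nicolson scheme for the one-dimensional heat
equation}. Appl.\ Numer.\ Math.\ 42 (2002).

\bibitem{GH21} S.~Gonz\'alez-Pinto, D.~Hern\'andez-Abreu, \emph{Convergence in the maximum
norm of ADI-type methods for parabolic problems}. arXiv:2102.12229.

\bibitem{GHPW} S.~Gonz\'alez-Pinto, D.~Hern\'andez-Abreu, S.~P\'erez-Rodr\'{\i}guez,
R.~Weiner, \emph{A family of three-stage third order AMF-W-methods for the time
integration of advection diffusion reaction PDEs}. Appl.\ Math.\ Comput.\ 274 (2016).

\bibitem{HS01} P.J.~van der Houwen, B.P.~Sommeijer, \emph{Approximate factorization for
time-dependent partial differential equations}. J.\ Comput.\ Appl.\ Math.\ 128 (2001).

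\bibitem{Hu92} W.~Hundsdorfer, \emph{Unconditional convergence of some Crank--Nicolson LOD
methods for initial-boundary value problems}. Math.\ Comp.\ 58 (1992).

\bibitem{Hu98} W.~Hundsdorfer, \emph{A note on stability of the Douglas splitting method}.
Math.\ Comp.\ 67 (1998).

\bibitem{Hu99} W.~Hundsdorfer, \emph{Stability of approximate factorization with
$\theta$-methods}. BIT 39 (1999).

\bibitem{HH18} W.~Hundsdorfer, K.J.~in\,'t\,Hout, \emph{On multistep stabilizing correction
splitting methods with applications to the Heston model}. arXiv:1709.00622.

\bibitem{MT23} Y.~Malitsky, M.K.~Tam, \emph{Resolvent splitting for sums of monotone
operators with minimal lifting}. Math.\ Program.\ 201 (2023); arXiv:2108.02897.

\bibitem{RM67} R.D.~Richtmyer, K.W.~Morton, \emph{Difference Methods for Initial-Value
Problems}. Second edition, Interscience, 1967.

\bibitem{Ry20} E.K.~Ryu, \emph{Uniqueness of DRS as the 2 operator resolvent-splitting and
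impossibility of 3 operator resolvent-splitting}. Math.\ Program.\ 182 (2020).

\bibitem{SRS} A.~Sarshar, S.~Roberts, A.~Sandu, \emph{Alternating directions implicit
integration in a general linear method framework}. arXiv:1902.00622.

\end{thebibliography}

\end{document}
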